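\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Thom}{Thom}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mod}[1]{{#1}\text{-}\mathrm{mod}}
\newcommand{\Line}[1]{{#1}\text{-}\mathrm{line}}
\newcommand{\Triv}[1]{{#1}\text{-}\mathrm{triv}}

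\begin{document}

\title[A converse to the Thom isomorphism theorem]{A converse to the Thom isomorphism theorem for $R$-line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Blumberg, Gepner, Hopkins and Rezk identify the orientations of an $R$-line bundle with the null-homotopies of its classifying map, and deduce a Thom isomorphism. We ask when every Thom isomorphism arises in this way. For an $E_\infty$ ring $R$ and a simply connected base, we prove that the restriction of a Thom isomorphism to a fiber becomes a unit in $H_0(R;\Z)$. Hence, if the Hurewicz map detects units, the space of null-homotopies is the whole space of Thom isomorphisms. No connectivity or finiteness is assumed. In the other direction, every positive integer which is a unit in $H_0(R;\Z)$ occurs as such a restriction, so that there are Thom isomorphisms without orientations at every positive finite chromatic height. The converse of the Thom isomorphism theorem holds for all $E_\infty$ $R$-algebras exactly when $R$ is $K(1)$-acyclic at every prime.
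\end{abstract}

\maketitle

\section{Introduction}

In \cite{ABGHR}, Ando, Blumberg, Gepner, Hopkins and Rezk recast the orientation theory of \cite{MQRT} in terms of local systems. For an $A_\infty$ ring spectrum $R$, an $R$-line bundle over a space $X$ is a functor $f\colon X\to\Line{R}\simeq BGL_1R$, and its Thom spectrum $Mf$ is the colimit of $f$ in $R$-modules. Their main theorem on orientations \cite[\S2.6]{ABGHR} identifies the space of orientations $Mf\to R$ with the space of lifts
\begin{equation}\label{eq:lifts}
\xymatrix{ & \Triv{R}\ar[d]\\ X\ar@{-->}[ur]\ar[r]_-f & \Line{R},}
\end{equation}
where $\Triv{R}$ is the contractible space of trivialized $R$-lines. Each lift then yields a Thom isomorphism $Mf\simeq R\wedge X_+$ in the sense of Mahowald and Ray \cite{MR}.

This last step goes in only one direction. An orientation is defined by a condition on the fibers of $f$, while the Thom isomorphism is a statement about its colimit, and one would like to know whether the second forces the first. For a connective commutative ring it does, as one sees by looking at $\pi_0Mf$. For a general ring there is no bottom homotopy group to look at. The closest results we know are the following. Beardsley \cite{Beardsley} makes $Mf$ a coherent comodule over $X$, and recovers the Thom isomorphism from the coaction and an orientation. Burklund, Schlank and Yuan \cite[Theorem F]{BSY} prove a multiplicative converse: over a Lubin--Tate theory with algebraically closed residue field, an \emph{infinite loop} map $f$ is null as soon as its localized Thom spectrum is nonzero.

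In this paper we treat arbitrary maps $f$ and arbitrary $E_\infty$ rings. The answer turns out to be governed by the ordinary homology of $R$.

\begin{Definition}[\S\ref{sec:defs}]\label{def:thom}
An $R$-module map $u\colon Mf\to R$ amounts to a map from $f$ to the trivial bundle $R_X$. Let
\[
\phi_u\colon Mf\longrightarrow R\wedge X_+
\]
be the induced map of colimits. We call $u$ a \emph{Thom isomorphism} if $\phi_u$ is an equivalence, and write $\Thom(f)\subset\map_R(Mf,R)$ for the space of these. If $X$ is connected, the \emph{degree} of $u$ is its restriction to a fiber. It is an element of $\pi_0R$, defined up to a unit.
\end{Definition}

Equivalently, Thom isomorphisms are the equivalences $Mf\simeq R\wedge X_+$ which respect the Thom diagonal. The orientations are those whose degree is a unit. We say that \emph{the converse holds for $R$} if every Thom isomorphism over a simply connected space is an orientation. We say that \emph{homology detects units in $R$} if every element of $\pi_0R$ which is invertible in the ring $H_0(R;\Z)=\pi_0(H\Z\wedge R)$ is already invertible.

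\begin{Theorem}[Theorem \ref{thm:degree} and Corollary \ref{cor:lifts}]\label{intro:A}
Let $R$ be an $E_\infty$ ring, and let $f$ be an $R$-line bundle over a simply connected space. The degree of any Thom isomorphism for $f$ is invertible in $H_0(R;\Z)$. If homology detects units in $R$, then $\Thom(f)$ is equivalent to the space of lifts in \eqref{eq:lifts}.
\end{Theorem}

Besides the connective rings, this applies to all $E_\infty$ $H\Z$-algebras, and to periodic complex bordism. Our second theorem shows that the condition on the degree is the right one.

\begin{Theorem}[Theorem \ref{thm:realize}]\label{intro:B}
For all $d,m\geq1$ there are a stable spherical fibration $\xi$ over an $m$-connected space and a map $u\colon M\xi\to S$ of degree $d$ with the following property. For an $A_\infty$ ring $R$, the map $R\wedge u$ is a Thom isomorphism if and only if $d$ is invertible in $H_0(R;\Z)$. If this holds and $d$ is not invertible in $\pi_0R$, then $\xi$ has no $R$-orientation.
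\end{Theorem}

Thus the converse fails for $KO$, $KU$ and $TMF$, and for the Morava $K$- and $E$-theories of every positive finite height, however highly connected the base is required to be. For many rings the two theorems together give a complete answer.

\begin{Corollary}[Corollary \ref{cor:iff}]\label{intro:iff}
Let $R$ be an $E_\infty$ ring such that every divisor in $\pi_0R$ of a positive integer is a unit times a positive integer. The degrees of Thom isomorphisms over simply connected spaces are exactly the elements of $\pi_0R$ which are invertible in $H_0(R;\Z)$. The converse holds for $R$ if and only if $H\F_p\wedge R\neq0$ for each prime $p$ which is not invertible in $\pi_0R$.
\end{Corollary}

If we consider all $R$-algebras at once, no assumption on $\pi_0R$ is needed.

\begin{Theorem}[Theorem \ref{thm:dichotomy}]
Let $R$ be an $E_\infty$ ring. The converse holds for every $E_\infty$ $R$-algebra if and only if $K(1)\wedge R=0$ at every prime.
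\end{Theorem}

In complex $K$-theory the failure can be seen on complexes with four cells (\S\ref{sec:finite}). For instance, the Wu manifold $SU(3)/SO(3)$ has no spin$^c$ structure, and yet it satisfies untwisted Poincar\'e duality in $K$-theory.

The proof of Theorem \ref{intro:A} occupies \S\ref{sec:rigidity}. We show that a Thom isomorphism cannot move in a connected family. We then construct families of ring maps which move the first obstruction to trivializing $f$. In characteristic zero these come from a Bott element, and in characteristic $p$ from the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS}. In \S\ref{sec:periodicity} we prove Theorem \ref{intro:B} by studying the \emph{universal} spherical fibration with a class of degree $d$. The functor of Bousfield and Kuhn \cite{Bousfield,Kuhn} shows that its monodromy is large enough to kill all periodic homology of the fiber of $u$.

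In \S\ref{sec:hyp} we show that Theorem \ref{intro:A} needs the Thom diagonal, some commutativity, and some condition on the fundamental group. We also construct an $E_\infty$ ring for which the converse holds although homology does not detect units. We do not have a description of the possible degrees for a single ring with arbitrary $\pi_0$, and we do not know whether finite counterexamples exist at every height.

\section{Rigidity and Thom isomorphisms}\label{sec:rigidity}

In this section we prove Theorem \ref{intro:A}. We establish rigidity in \S\ref{sec:families}, and in \S\ref{sec:obstruction} we turn it into a constraint on obstruction classes. Algebras over $\Q$ and $\F_p$ are treated in \S\ref{sec:zero} and \S\ref{sec:p}, and the general case follows in \S\ref{sec:orientations}.

\subsection{Thom isomorphisms and their degrees}\label{sec:defs}

We regard spaces as $\infty$-groupoids, and bundles over $X$ as functors on $X$. The colimit functor $\pi_!$ is left adjoint to the constant functor $\pi^*$, where $\pi\colon X\to *$. Thus $Mf=\pi_!f$ and $R_X=\pi^*R$. We use the same letter for $u\colon Mf\to R$ and its adjoint $f\to R_X$, so that $\phi_u=\pi_!u$.

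The map $\phi_u$ is the Thom diagonal $Mf\to Mf\wedge X_+$ followed by $u\wedge1$. If an $R$-module map $\phi\colon Mf\to R\wedge X_+$ commutes up to homotopy with the diagonals, then applying the counit $\epsilon\colon R\wedge X_+\to R$ gives $\phi\simeq\phi_{\epsilon\phi}$. This justifies the remark after Definition \ref{def:thom}.

Extension of scalars commutes with $\pi_!$. So a ring map $\psi\colon R\to R'$ carries a Thom isomorphism of degree $a$ to one of degree $\psi(a)$. By adjunction, a Thom isomorphism also induces an equivalence
\begin{equation}\label{eq:cohom}
\map(R_X,R_X)\xrightarrow{\ \simeq\ }\map(f,R_X),\qquad c\mapsto c\circ u,
\end{equation}
which is the Thom isomorphism in cohomology.

\begin{Lemma}\label{lem:trivial}
Let $R$ be an $A_\infty$ ring. If $f$ is trivial, then every Thom isomorphism for $f$ is an orientation.
\end{Lemma}

\begin{proof}
We may take $f=R_X$. By \eqref{eq:cohom}, right multiplication by $u$ is a bijection of the ring $\pi_0\End(R_X)$. So $cu=1$ for some $c$, and $(uc-1)u=0$ gives $uc=1$.
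\end{proof}

We say that $f$ has \emph{trivial monodromy} if $X$ is connected and the homomorphism $\pi_1X\to(\pi_0R)^\times$ induced by $f$ is trivial. This is all that we shall use of simple connectivity. Note that if $u$ has degree $a$, then $a\lambda=a$ for every $\lambda$ in the image of $\pi_1X$. So the monodromy is automatically trivial when $a$ is not a zero divisor.

\subsection{Families of Thom isomorphisms}\label{sec:families}

For the rest of \S\ref{sec:rigidity}, all ring spectra and maps between them are $E_\infty$. Let $\LL(R)$ be the $\infty$-groupoid of those objects $L\to R$ of $(\Mod{R})_{/R}$ for which $L$ is an $R$-line. Then $\map(X,\LL(R))$ is the space of pairs $(f,u)$.

\begin{Proposition}\label{prop:rigid}
If $u$ is a Thom isomorphism, then the component of $(f,u)$ in $\map(X,\LL(R))$ is contractible.
\end{Proposition}

\begin{proof}
It suffices to show that the space of endomorphisms of $f$ over $R_X$ is contractible. This space is the fiber over $u$ of
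\[
u_*\colon\map(f,f)\longrightarrow\map(f,R_X).
\]
Since $f$ is invertible, $c\mapsto c\wedge_R1_f$ is an equivalence $\map(R_X,R_X)\to\map(f,f)$. There are homotopies
\[
u\circ(c\wedge_R1_f)\simeq c\wedge_Ru\simeq c\circ u,
\]
natural in $c$. They identify $u_*$ with the equivalence \eqref{eq:cohom}.
\end{proof}

For a ring spectrum $B$ and a pointed space $Z$, let $B^Z$ be the ring spectrum of unbased maps. Let $r\colon B^Z\to B\to B^Z$ be evaluation at the base point followed by the inclusion of constants.

\begin{Corollary}\label{cor:constant}
If $Z$ is connected and $(f,u)$ is a Thom isomorphism over $B^Z$, then $(f,u)\simeq r_*(f,u)$.
\end{Corollary}

\begin{proof}
The functor $\Mod{B^Z}\to\Fun(Z,\Mod{B})$ is fully faithful on free modules of rank one. Hence
\[
\map(X,\LL(B^Z))\longrightarrow\map(Z,\map(X,\LL(B)))
\]
is an inclusion of components. The image of $(f,u)$ is a map from $Z$ into a component which is contractible by Proposition \ref{prop:rigid}. It is therefore homotopic to the constant map, which is the image of $r_*(f,u)$.
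\end{proof}

\subsection{The first obstruction}\label{sec:obstruction}

Fix a connected space $X$. Let $k$ be $\Q$ or $\F_p$, and let $A$ be an $Hk$-algebra, with spectrum of units $gl_1A$. Put
\[
\Fil^m(A)=(\tau_{\geq m}gl_1A)^1(X).
\]
Thus $\Fil^0(A)=[X,BGL_1A]$ is the group of $A$-line bundles. For $m\geq1$ we have $\pi_mgl_1A\cong\pi_mA$, and so an exact sequence
\begin{equation}\label{eq:obstruction}
\Fil^{m+1}(A)\longrightarrow\Fil^m(A)\xrightarrow{\ h_m\ }H^{m+1}(X;\pi_mA)=\Hom(H_{m+1}(X;k),\pi_mA).
\end{equation}
It is natural for all ring maps, whether or not they are $Hk$-linear.

\begin{Lemma}\label{lem:filtration}
The maps $\Fil^m(A)\to\Fil^0(A)$ are injective, and $\bigcap_m\Fil^m(A)=0$. The subgroup $\Fil^1(A)$ consists of the bundles with trivial monodromy.
\end{Lemma}

\begin{proof}
The spectrum $A$ is a product of Eilenberg--Mac Lane spectra, so the map of spaces $GL_1A\to\tau_{<m}GL_1A$ has a section. Therefore
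\[
(gl_1A)^0(X)\longrightarrow(\tau_{<m}gl_1A)^0(X)
\]
is onto, and the long exact sequence gives the injectivity. It also follows that the groups on the right form a tower of surjections. By the Milnor sequence, $\Fil^0(A)$ then injects into $\lim_m(\tau_{<m}gl_1A)^1(X)$, which is the second claim. Finally, $\Fil^1(A)$ is the kernel of the map to $H^1(X;(\pi_0A)^\times)$.
\end{proof}

\begin{Lemma}\label{lem:invariant}
Suppose that $m\geq1$ and that $f\in\Fil^m(A)$ admits a Thom isomorphism. Let $x\in\pi_mA$ be a value of the homomorphism $h_m(f)$. Then $\psi(x)=r\psi(x)$ for every ring map $\psi\colon A\to B^Z$ with $Z$ connected.
\end{Lemma}

\begin{proof}
By Corollary \ref{cor:constant}, $\psi_*f=r_*\psi_*f$ in $\Fil^0(B^Z)$. The map $\psi$ makes $B^Z$ an $Hk$-algebra, so by Lemma \ref{lem:filtration} the same equation holds in $\Fil^m(B^Z)$. Now apply $h_m$.
\end{proof}

\subsection{Characteristic zero}\label{sec:zero}

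We use the Nullstellensatz of \cite[Theorem D]{BSY} at height zero: every nonzero rational $E_\infty$ ring maps to $\kappa[\beta^{\pm1}]$ for some field $\kappa$ of characteristic zero. Here $\kappa[\beta]$ is the free $E_\infty$ $H\kappa$-algebra on a class $\beta$ of degree $2$. The argument below is an infinitesimal form of the familiar rescaling of the twist in twisted de Rham cohomology, for which see \cite{MW}.

\begin{Proposition}\label{prop:zero}
Let $A$ be an $H\Q$-algebra, and let $f$ be an $A$-line bundle with trivial monodromy. Then every Thom isomorphism for $f$ is an orientation.
\end{Proposition}

\begin{proof}
Suppose that its degree $a$ is not a unit. Since $H\Q[z]$ is free on a class of degree zero, the cofiber $A/a=A\wedge_{H\Q[z]}H\Q$ is a nonzero $E_\infty$ ring. It maps to some $B=\kappa[\beta^{\pm1}]$. We obtain a bundle $g\in\Fil^1(B)$ with a Thom isomorphism of degree $0$.

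We have $\pi_*B^{S^2}=\pi_*B[\sigma]/\sigma^2$, with $|\sigma|=-2$ and $r(\sigma)=0$. The class $\beta(1+\beta\sigma)$ is a unit, so it is the image of $\beta$ under an $H\kappa$-algebra map $\psi\colon B\to B^{S^2}$. For $c\in\kappa$,
\[
\psi(c\beta^j)-r\psi(c\beta^j)=jc\beta^{j+1}\sigma.
\]
So no nonzero class of positive degree satisfies $\psi(x)=r\psi(x)$. By Lemma \ref{lem:invariant} and induction, $g$ lies in every $\Fil^m(B)$, and hence is trivial. This contradicts Lemma \ref{lem:trivial}.
\end{proof}

\subsection{Characteristic $p$}\label{sec:p}

The Nullstellensatz is much less well behaved over $\F_p$ \cite{Riedel}, and we replace it with the Tate construction. Let $A$ be an $H\F_p$-algebra, with trivial action of $C_p$. Recall that
\[
\pi_*A^{BC_p}=
\begin{cases}
(\pi_*A)[[t]],\quad |t|=-1,&p=2,\\
(\pi_*A)[[t]]\otimes\Lambda(e),\quad |t|=-2,\ |e|=-1,&p>2.
\end{cases}
\]
The ring map $\can\colon A^{BC_p}\to A^{tC_p}$ is the localization at $t$. In particular it is injective on homotopy groups.

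The Tate-valued Frobenius \cite[\S IV.1]{NS} is an $E_\infty$ ring map $\varphi\colon A\to A^{tC_p}$. On underlying pointed spaces it factors as
\begin{equation}\label{eq:power}
\Omega^\infty A\xrightarrow{\ P\ }\Omega^\infty A^{BC_p}\xrightarrow{\ \can\ }\Omega^\infty A^{tC_p},
\end{equation}
where $P$ is the total power operation. Indeed, $\varphi$ is the Tate diagonal followed by multiplication, and on a suspension spectrum the Tate diagonal is induced by the diagonal of the space. Naturality for $\Sigma^\infty\Omega^\infty A\to A$ gives \eqref{eq:power}.

The restriction of $P$ to the base point of $BC_p$ is the $p$th power map of $\Omega^\infty A$. On $\pi_m$ with $m\geq1$ this map is zero, because the diagonal $S^m\to S^{pm}$ is null. On $\pi_0$, the operation $P$ is a ring homomorphism, because $\varphi$ is one and $\can$ is injective.

\begin{Lemma}\label{lem:raise}
If $m\geq1$ and $f\in\Fil^m(A)$ admits a Thom isomorphism, then $\varphi_*f\in\Fil^{m+1}(A^{tC_p})$.
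\end{Lemma}

\begin{proof}
Let $Z=BC_p$, with multiplication $\mu\colon Z\times Z\to Z$, and let $B=A^{tC_p}$. Consider
\[
A^Z\xrightarrow{\ \mu^*\ }A^{Z\times Z}=(A^Z)^Z\xrightarrow{\ \can^Z\ }B^Z,
\]
where $\can$ is applied in the first variable. The image of $t$ is a unit, since $Z$ is connected and its value at the base point is $t$. So the composite extends to a ring map $B\to B^Z$. Let $\psi\colon A\to B^Z$ be $\varphi$ followed by this extension.

Let $x$ be a value of $h_m(f)$. By \eqref{eq:power},
\[
\psi(x)=\can^Z\mu^*P(x),\qquad r\psi(x)=\can^Z\pr_1^*P(x).
\]
These are equal by Lemma \ref{lem:invariant}. The map $\can^Z$ is injective on homotopy groups, since $\can$ is a split monomorphism of $H\F_p$-modules. Hence $\mu^*P(x)=\pr_1^*P(x)$. Restricting to $*\times Z$, we find that $P(x)$ equals its value at the base point, which is zero. Thus $\varphi(x)=0$. We have shown that $h_m(\varphi_*f)=0$, and \eqref{eq:obstruction} finishes the proof.
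\end{proof}

\begin{Lemma}\label{lem:units}
If $a\in\pi_0A$ and $\varphi(a)$ is a unit, then $a$ is a unit.
\end{Lemma}

\begin{proof}
Let $D$ be the quotient of $\pi_*A$ by its nilpotent elements, a reduced commutative ring. Reducing coefficients, and setting $e=0$ if $p$ is odd, we obtain from $P$ a ring homomorphism $\bar P\colon\pi_0A\to D[[t]]$. The constant term of $\bar P(y)$ is $y^p$.

By assumption $\bar P(a)\,q=t^N$ for some $N$ and some homogeneous series $q$. The coefficient of $t^N$ in $q$ has degree zero; lift it to $c\in\pi_0A$, and put $b=1-a^pc$. In a quotient domain of $D$ in which $a\neq0$, the series $q$ must have order $N$, and so $b=0$. Thus $ab$ lies in every prime ideal of $D$, and is nilpotent in $\pi_0A$.

As $D[[t]]$ is reduced, $\bar P(a)\bar P(b)=0$. Multiplying by $q$ gives $\bar P(b)=0$. Taking constant terms, we see that $b$ is nilpotent. So $a^pc=1-b$ is a unit.
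\end{proof}

\begin{Proposition}\label{prop:p}
Let $A$ be an $H\F_p$-algebra, and let $f$ be an $A$-line bundle with trivial monodromy. Then every Thom isomorphism for $f$ is an orientation.
\end{Proposition}

\begin{proof}
Put $A_1=A$ and $A_{m+1}=A_m^{tC_p}$, and let $A'$ be the colimit of the $A_m$ along the maps $\varphi$. By Lemma \ref{lem:raise} and induction, the image of $f$ over $A_m$ lies in $\Fil^m(A_m)$. Its image over $A'$ therefore lies in every $\Fil^m(A')$, and is trivial by Lemma \ref{lem:filtration}. By Lemma \ref{lem:trivial} the degree becomes a unit in $\pi_0A'$, and hence in some $\pi_0A_m$. Now apply Lemma \ref{lem:units} $m-1$ times.
\end{proof}

\subsection{Orientations}\label{sec:orientations}

\begin{Theorem}\label{thm:degree}
Let $R$ be an $E_\infty$ ring, and let $f$ be an $R$-line bundle with trivial monodromy. The degree of any Thom isomorphism for $f$ is invertible in $H_0(R;\Z)$.
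\end{Theorem}

\begin{proof}
Let $a$ be the degree. Extend scalars to $H\Q\wedge R$ and to $H\F_p\wedge R$. Propositions \ref{prop:zero} and \ref{prop:p} show that the spectrum $H\Z\wedge R/a$ vanishes rationally and modulo every prime. It is therefore zero.
\end{proof}

\begin{Corollary}\label{cor:lifts}
Suppose in addition that homology detects units in $R$. Then $\Thom(f)$ is equivalent to the space of lifts in \eqref{eq:lifts}. In particular, $f$ admits a Thom isomorphism if and only if it is null-homotopic.
\end{Corollary}

\begin{proof}
By the theorem, the Thom isomorphisms and the orientations form the same union of components of $\map_R(Mf,R)$. The orientations form the space of lifts by \cite[\S2.6]{ABGHR}.
\end{proof}

\begin{Remark}
Homology detects units in a bounded-below ring, by the Hurewicz theorem applied to $R/a$. It does so in an $H\Z$-algebra, because the Hurewicz map then has a multiplicative retraction. For periodic complex bordism the Hurewicz map is an injection of polynomial rings over $\Z$, and so again it detects units.
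\end{Remark}

\section{Periodicity and Thom isomorphisms}\label{sec:periodicity}

In this section we construct Thom isomorphisms which are not orientations. We describe the universal example in \S\ref{sec:universal}, compute its periodic homology in \S\ref{sec:monodromy}, and deduce Theorem \ref{intro:B} in \S\ref{sec:bounded}. The finite examples are in \S\ref{sec:finite}. In \S\ref{sec:which} we combine these results with those of \S\ref{sec:rigidity}, and in \S\ref{sec:hyp} we examine the hypotheses.

\subsection{The universal class of degree $d$}\label{sec:universal}

Fix $d,m\geq1$. Let $Y$ be the $m$-connected cover of $\LL(S)$ at the point $d\colon S\to S$. Over $Y$ there is a tautological fiber sequence of bundles of spectra
\begin{equation}\label{eq:taut}
F\xrightarrow{\ i\ }\xi\xrightarrow{\ u\ }S,
\end{equation}
in which $\xi$ is an $S$-line bundle, $S$ is the constant bundle, and $u$ has degree $d$. The fiber of $\phi_u$ is $\pi_!F$. Smash products, function spectra and duals $(-)^\vee$ of bundles will be formed fiberwise. Note that $F$ is dualizable.

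Let $J=\Hom(\xi,F)$, and let $G$ be the bundle of pointed spaces with $G_y=\Omega_yY$. Every bundle of spectra $N$ has a monodromy action $\alpha\colon G_+\wedge N\to N$, which is natural in $N$.

\begin{Lemma}\label{lem:loops}
There is a map of bundles of pointed spaces $\theta\colon G\to\Omega^\infty J$, inducing isomorphisms on the homotopy groups of the fibers in degrees at least $m$, such that the action $G\to\map(F,F)$ is $g\mapsto1+\theta(g)\circ i$.
\end{Lemma}

\begin{proof}
Regard a fiber of \eqref{eq:taut} as an object $\Xi$ of the stable $\infty$-category of fiber sequences. An endomorphism of $\xi$ over $S$ is an endomorphism of $\Xi$ together with an identification of its last component with $1_S$. Subtracting $1_\Xi$, we obtain an endomorphism together with a null-homotopy of its last component. The spectrum of such data is the fiber of $\Hom(\xi,\xi)\to\Hom(\xi,S)$, which is $J$. Explicitly, $j\colon\xi\to F$ corresponds to
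\[
\Xi\xrightarrow{(i,1,0)}(\xi=\xi\to0)\xrightarrow{(j,j,0)}(F=F\to0)\xrightarrow{(1,i,0)}\Xi.
\]
So $\Omega^\infty J$ is the space of endomorphisms of $\xi$ over $S$, with $j$ acting on $F$ by $1+ji$. Each step is functorial for equivalences of $\Xi$ over $S$. The loop space of $\LL(S)$ consists of the invertible components of this space, and $G_y$ is its $(m-1)$-connected cover.
\end{proof}

\subsection{Monodromy and the Bousfield--Kuhn functor}\label{sec:monodromy}

Fix a prime $p$ and $n\geq1$, and let $T(n)$ be the telescope of a $v_n$-self map of a finite spectrum of type $n$. The Bousfield--Kuhn functor $\Phi_n$ goes from pointed spaces to $T(n)$-local spectra. It inverts maps which induce isomorphisms on all sufficiently high homotopy groups, and there is a natural equivalence $\Phi_n\Omega^\infty\simeq L_{T(n)}$ \cite[Theorem 1.1 and Lemma 3.1]{Kuhn}.

Call a map $w$ of bundles over $Y$ \emph{negligible} if $L_{T(n)}\pi_!w$ is null. Any composite with a negligible factor is negligible. The next lemma combines two known ideas: inner automorphisms act trivially on homology, and, as Kuhn observed, $\Phi_n$ splits the counit of $\Sigma^\infty\Omega^\infty$.

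\begin{Lemma}\label{lem:negligible}
The composites
\[
\rho\colon J\wedge F\xrightarrow{1\wedge i}J\wedge\xi\xrightarrow{\ \ev\ }F,
\qquad
\rho'\colon J\wedge F^\vee\xrightarrow{\ c\ }\xi^\vee\xrightarrow{\ i^\vee\ }F^\vee
\]
are negligible. Here $\ev$ is evaluation and $c$ is composition.
\end{Lemma}

\begin{proof}
On a constant bundle, $\alpha$ is the projection $\pr$. For any bundle $N$, naturality for the unit $\eta\colon N\to\pi^*\pi_!N$ therefore gives $\eta\circ\alpha\simeq\eta\circ\pr$. By adjunction, $\pi_!(\alpha-\pr)$ is null.

Let $\varepsilon\colon\Sigma^\infty_+G\to\Sigma^\infty G\to J$ be adjoint to $\theta$. For $N=F$, Lemma \ref{lem:loops} identifies $\alpha-\pr$ with $\rho\circ(\varepsilon\wedge1)$. On $N=F^\vee$, the inverse of a loop $g$ acts by precomposition with $1+\theta(g)i$. So, after composing with the automorphism $g\mapsto g^{-1}$ of $G$, the map $\alpha-\pr$ becomes $\rho'\circ(\varepsilon\wedge1)$. Both $\rho\circ(\varepsilon\wedge1)$ and $\rho'\circ(\varepsilon\wedge1)$ are thus negligible.

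It remains to cancel $\varepsilon$. Apply $\Phi_n$ fiberwise to the factorization
\[
G\longrightarrow\Omega^\infty\Sigma^\infty G\longrightarrow\Omega^\infty J
\]
of $\theta$. Since $\Phi_n\theta$ is an equivalence, the map of bundles $L_{T(n)}\Sigma^\infty G\to L_{T(n)}J$ has a section. The map $\Sigma^\infty_+G\to\Sigma^\infty G$ has a section too, and hence so does $L_{T(n)}\varepsilon$. The functor $L_{T(n)}\pi_!(-\wedge N)$ inverts fiberwise $T(n)$-equivalences, so it sends $\varepsilon$ to a split epimorphism. The lemma follows.
\end{proof}

\begin{Proposition}\label{prop:acyclic}
The map $\phi_u\colon M\xi\to\Sigma^\infty_+Y$ is a $T(n)$-equivalence for every prime $p$ and every $n\geq1$.
\end{Proposition}

\begin{proof}
Since $\xi$ is invertible, $\ev\colon J\wedge\xi\to F$ is an equivalence. Smashing \eqref{eq:taut} with $J$ therefore gives a fiber sequence
\[
J\wedge F\xrightarrow{\ \rho\ }F\xrightarrow{\ w\ }J,\qquad w=(1\wedge u)\circ\ev^{-1}.
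\]
We know that $\rho$ is negligible. If $w$ is negligible too, then $L_{T(n)}\pi_!F=0$, as required. We shall show that $\Sigma w$ factors through $\rho'$.

Apply $\Hom(\xi,-)$ and $\Hom(-,S)$ to \eqref{eq:taut}, and use the unit $S\simeq\Hom(\xi,\xi)$. This gives fiber sequences
\[
J\xrightarrow{\ \chi\ }S\xrightarrow{\ u^\vee\ }\xi^\vee,
\qquad
S\xrightarrow{\ u^\vee\ }\xi^\vee\xrightarrow{\ i^\vee\ }F^\vee.
\]
So we may identify $\Sigma J$ with $F^\vee$ in such a way that $i^\vee$ is the fiber of $\Sigma\chi$. By the definition of $\chi$, the map $\chi\wedge1\colon J\wedge\xi\to\xi$ is $i\circ\ev$. Hence
\[
\chi\circ(1\wedge u)\simeq u\circ(\chi\wedge1)\simeq u\circ i\circ\ev\simeq0.
\]
It follows that $\Sigma w\simeq i^\vee\circ w'$ for some $w'\colon\Sigma F\to\xi^\vee$.

Finally we lift $w'$ through $c$. Let $\tau\colon F\wedge F^\vee\to S$ be the duality pairing. Under $J\simeq\xi^\vee\wedge F$ we have $c=1\wedge\tau$, and so there is a commutative square
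\[
\xymatrix@C=3em{
\Sigma F\wedge F\wedge F^\vee\ar[r]^-{w'\wedge1}\ar[d]_{1\wedge\tau} & \xi^\vee\wedge F\wedge F^\vee\ar[d]^{c}\\
\Sigma F\ar[r]^-{w'} & \xi^\vee.}
\]
The left vertical map has a section, by the triangle identity for the dualizable object $F$. Thus $w'$ factors through $c$, and $\Sigma w$ factors through $i^\vee\circ c=\rho'$.
\end{proof}

\subsection{Rings of bounded height}\label{sec:bounded}

We need two theorems of Hopkins and Smith \cite{HS}. By the nilpotence theorem, a $p$-local ring spectrum which is acyclic for $H\Q$, $H\F_p$ and all $K(n)$ is zero. By the periodicity theorem, there are finite spectra $V_n$ of type $n$ such that $V_1=S/p$ and $V_{n+1}$ is the cofiber of a $v_n$-self map of $V_n$. The following consequence is standard.

\begin{Lemma}\label{lem:bounded}
Let $R$ be an $A_\infty$ ring with $H\F_p\wedge R=0$. If a spectrum $Q$ is $T(n)$-acyclic at $p$ for all $n\geq1$, then $R\wedge Q/p=0$.
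\end{Lemma}

\begin{proof}
Write $H\F_p$ as a filtered colimit of finite spectra. We find a factorization $S\to C\to H\F_p$ of the unit, with $C$ finite, such that $S\to C\wedge R$ is null. For all large $n$ the map $C\to H\F_p$ lifts to connective Morava $K$-theory $k(n)$, for reasons of connectivity. The unit of $K(n)\wedge R$ is then null. So there is an $N$ such that $K(n)\wedge R=0$ for $n\geq N$.

By the nilpotence theorem the ring $R\wedge V_N\wedge V_N^\vee$ is zero, and hence so is its module $R\wedge V_N$. If $n\geq1$ and $R\wedge Q\wedge V_{n+1}=0$, then the self map of $V_n$ acts invertibly on $R\wedge Q\wedge V_n$, so that
\[
R\wedge Q\wedge V_n\simeq R\wedge Q\wedge T(n)=0.
\]
Descending induction gives the result.
\end{proof}

\begin{Theorem}\label{thm:realize}
Let $(\xi,u)$ be the pair over $Y$ constructed in \S\ref{sec:universal}, and let $R$ be an $A_\infty$ ring. Then $R\wedge u$ is a Thom isomorphism if and only if $d$ is invertible in $H_0(R;\Z)$. If this holds and $d$ is not invertible in $\pi_0R$, then $\xi$ has no $R$-orientation.
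\end{Theorem}

\begin{proof}
Let $Q=\pi_!F$. We must decide when $R\wedge Q=0$. The fibers of $F$ are equivalent to $\Sigma^{-1}S/d$, so $Q[1/d]=0$. If $d$ is invertible in $H_0(R;\Z)$, then $H\F_p\wedge R=0$ for each prime $p$ dividing $d$. By Proposition \ref{prop:acyclic} and Lemma \ref{lem:bounded}, each such $p$ acts invertibly on $R\wedge Q$. Hence $R\wedge Q\simeq R\wedge Q[1/d]=0$.

Conversely, $H_{-1}(Q;\Z)=\Z/d$, since $Y$ is simply connected. So $\Sigma^{-1}H\Z/d$ is a summand of $H\Z\wedge Q$, and $R\wedge Q=0$ implies $R\wedge H\Z/d=0$. The last assertion follows from Lemma \ref{lem:trivial}.
\end{proof}

\subsection{Finite complexes}\label{sec:finite}

For a torsion twist of complex $K$-theory, the least positive degree of a class $Mf\to KU$ is the topological index of Antieau and Williams \cite{AW}. We now show that twisted $K$-theory can be free of rank one when the index is not $1$.

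\begin{Proposition}\label{prop:finite}
For each prime $p$, there is a $KU$-line bundle with a Thom isomorphism of degree $p$ over a simply connected complex $W$ with four cells, of dimensions $0$, $2$, $3$ and $2p+1$. For $p=2$ one may take the Wu manifold, with the line bundle of its stable normal bundle.
\end{Proposition}

\begin{proof}
For odd $p$, Cohen and Neisendorfer \cite{CN} show that $\alpha_1\in\pi_{2p}S^3$ lifts through the pinch map $S^2\cup_pe^3\to S^3$. Let $W$ be the mapping cone of a lift. For $p=2$ let $W=SU(3)/SO(3)$. Its mod $2$ cohomology has basis $1,w_2,w_3,w_2w_3$, with $Sq^1w_2=w_3$ and $Sq^2w_3=w_2w_3$.

In both cases the nonzero integral cohomology groups are $\Z$, $\Z/p$ and $\Z$, in degrees $0$, $3$ and $2p+1$. Hence $K^0(W)=\Z$, and $K^1(W)$ contains an infinite cyclic subgroup of index $p$, generated by the class $z$ of the top cell. A generator $s$ of $H^2(W;\F_p)$ satisfies $P^1s=0$ and $P^1Q_0s\neq0$, where $P^1$ means $Sq^2$ if $p=2$. So $Q_1s\neq0$. The first Atiyah--Hirzebruch differential for $K(1)$ is $Q_1$, and so $K(1)^*(W)$ has rank two. Thus $K^*(W)$ has no $p$-torsion, and $K^1(W)=\Z x$ with $z=px$.

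For odd $p$, let $f$ be the twist given by a generator of $H^3(W;\Z)$. For $p=2$, let $f$ be the line bundle of the normal bundle, whose class $W_3$ is nonzero. In both cases $f$ is rationally trivial, and in the twisted Atiyah--Hirzebruch spectral sequence $d_3(1)$ generates $H^3$ \cite{AS}. The only other possible differential goes from $pH^0$ to $H^{2p+1}=\Z$, and it is zero because it vanishes rationally. So $K^0(Mf)=\Z u$, where $u$ has degree $p$, and $K^1(Mf)=\Z y$, where $y$ is the class of the top cell.

As $z$ is supported on the top cell, $zu=\pm py$. Therefore $xu=\pm y$, and multiplication by $u$ is an isomorphism $K^*(W)\to K^*(Mf)$. Since $\phi_u$ is a map of finite $KU$-modules whose dual is an equivalence, it is an equivalence.
\end{proof}

\begin{Remark}
For the Wu manifold, Atiyah duality turns $u$ into a class in $K_5(W)$, and cap product with this class is an isomorphism $K^*(W)\cong K_{5-*}(W)$. The class restricts to twice a generator at each point.
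\end{Remark}

\subsection{The rings for which the converse holds}\label{sec:which}

\begin{Corollary}\label{cor:iff}
Let $R$ be an $E_\infty$ ring such that every divisor in $\pi_0R$ of a positive integer is a unit times a positive integer. An element of $\pi_0R$ is the degree of a Thom isomorphism over a simply connected space if and only if it is invertible in $H_0(R;\Z)$. The converse holds for $R$ if and only if $H\F_p\wedge R\neq0$ for each prime $p$ which is not invertible in $\pi_0R$.
\end{Corollary}

\begin{proof}
An element which is invertible in $H_0(R;\Z)$ is invertible in $\pi_0R\otimes\Q$, and so divides a positive integer. The first claim now follows from Theorems \ref{thm:degree} and \ref{thm:realize}. For the second, note that $p$ is invertible in $H_0(R;\Z)$ if and only if $H\F_p\wedge R=0$.
\end{proof}

The hypothesis holds, for example, if $\pi_0R$ is a domain of characteristic zero in which each prime number is a unit or a prime element.

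\begin{Theorem}\label{thm:dichotomy}
For an $E_\infty$ ring $R$, the following are equivalent.
\begin{enumerate}
\item The converse holds for every $E_\infty$ $R$-algebra.
\item For every $E_\infty$ $R$-algebra, every Thom isomorphism over a finite simply connected complex is an orientation.
\item $K(1)\wedge R=0$ at every prime.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (1) implies (2). Given (2), extend scalars in Proposition \ref{prop:finite} to $KU\wedge R$. We find that each prime $p$ is invertible in this ring, so that $KU/p\wedge R=0$. This gives (3).

Assume (3), and let $A$ be an $E_\infty$ $R$-algebra. By Hahn's theorem \cite{Hahn}, a $K(n)$-acyclic $E_\infty$ ring is $K(n+1)$-acyclic. So $A$ is $K(n)$-acyclic for $1\leq n<\infty$, at all primes. If $a\in\pi_0A$ is invertible in $H_0(A;\Z)$, then $A/a$ is also acyclic for $H\Q$ and every $H\F_p$. The ring $\End_A(A/a)$ is the fiber of a self map of $A/a$, so it is zero by the nilpotence theorem. Thus homology detects units in $A$, and Theorem \ref{thm:degree} gives (1).
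\end{proof}

\subsection{The hypotheses, revisited}\label{sec:hyp}

Let $A=\Q[\beta^{\pm1}]$, for which the Hurewicz map is an isomorphism. Let $g$ be the $A$-line bundle over $S^3$ classified by $\beta\in\pi_2GL_1A$. Then $Mg\simeq A/\beta=0$. We begin with three examples which mark the limits of Corollary \ref{cor:lifts}.

\begin{Remark}
The Thom diagonal is needed. Let $X$ be the wedge of $S^3$ with countably many copies of $S^2\vee S^3$, and extend $g$ trivially to a bundle $f$ over $X$. Both $Mf$ and $A\wedge X_+$ are free of countably infinite rank in each parity. So they are equivalent as $A$-modules, although $f$ is not trivial.
\end{Remark}

\begin{Remark}
The condition on the monodromy is needed. Let $f$ be the $A$-line bundle over $\mathbb{RP}^2$ given by the sign character. Then $Mf\simeq\Sigma^2A\simeq A$, and $\epsilon\colon A\wedge\mathbb{RP}^2_+\to A$ is an equivalence. Since $\epsilon\phi_u\simeq u$, any equivalence $u\colon Mf\to A$ is a Thom isomorphism.
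\end{Remark}

\begin{Remark}
An $A_\infty$ structure is not enough. Let $V$ be a countably infinite sum of copies of $A$, and let $R=\End_A(V)$, a rational ring. Then $f=\Hom_A(V,g\oplus V)$ is an $R$-line bundle over $S^3$. The projection $f\to R_{S^3}$ has the nonzero fiber $\Hom_A(V,g)$. As $S^3$ is finite, the colimit of this fiber is $\Hom_A(V,Mg)=0$. So the projection is a Thom isomorphism and not an orientation.
\end{Remark}

Finally, Corollary \ref{cor:iff} suggests that the converse might hold exactly when homology detects units. For general $\pi_0R$ this is false, because rigidity places a further restriction on the degree.

\begin{Proposition}
There is an $E_\infty$ ring $R$ for which the converse holds, but in which homology does not detect units.
\end{Proposition}

\begin{proof}
Let $E$ be Morava $E$-theory of height two. Recall that $\pi_0E=W(\F_{p^2})[[v]]$ and $H\F_p\wedge E=0$. Let $B=E^{BC_p}$, so that $\pi_0B$ is the local ring $(\pi_0E)[[x]]/[p](x)$. The $p$-series has the form $x(p+xy)$ for a power series $y$, and we may choose $v$ so that $[p](x)\equiv vx^p$ modulo $(p,x^{p+1})$.

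Put $a=x+p^2$, which is not a unit. Modulo $a$ we have $0=[p](x)=-p^3(1-py)$, so $a$ divides $p^3$. Thus $B/a$ is $p$-power torsion and $H\F_p$-acyclic, and so it is $H\Z$-acyclic. Let $B'=B[1/a]$. The congruence for the $p$-series shows that $\pi_0B'/p\cong\F_{p^2}((x))$. Define
\[
R=B\times_{B'}\tau_{\geq0}B'.
\]
The fiber of $R\to B$ is $\Sigma^{-1}\tau_{<0}B'$. It is concentrated in degrees at most $-2$, and $a$ acts invertibly on it. Hence $\pi_0R=\pi_0B$ and $R/a\simeq B/a$, so homology does not detect units in $R$. On the other hand, $R$ maps through $\tau_{\geq0}B'$ to the Eilenberg--Mac Lane spectrum of $\F_{p^2}((x))$. So $p$ is not invertible in $H_0(R;\Z)$.

Now let $b$ be the degree of a Thom isomorphism over $R$, with simply connected base. Extend scalars to $B$ and apply Corollary \ref{cor:constant} with $Z=BC_p$. We find that $b$ is a unit multiple of its restriction $b_0\in\pi_0E$. By Theorem \ref{thm:degree}, $b$ is invertible in $H_0(R;\Z)$. In particular $b_0$ divides a positive integer, and so is a unit times $p^j$ for some $j\geq0$. Since $p$ is not invertible in $H_0(R;\Z)$, we must have $j=0$. Thus $b$ is a unit.
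\end{proof}

\end{document}
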